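\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\CQ}{\mathcal{CQ}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divi}{div}

\title{Characteristic numbers of algebras with one generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

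\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jagie{\l}{\l}a, Pielasa and Shatsila that $\CC[x]/(x^d)$ and $\CC^d$ have the same characteristic numbers. The proof treats all algebras $\CC[x]/(f)$ at once and rests on the fact that they have finitely many ideals. Its tools are linear algebra and the basic properties of intersection numbers of divisors.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} finite algebra, characteristic number, variety of complete quadrics, mixed Eulerian number, Hilbert scheme of points

\noindent\textbf{\textit{MSC Classes:}} 14C17, 14C05, 13H10

\section{Introduction}

The multiplication of a finite commutative algebra is recorded by a linear space of symmetric matrices, so every invariant of such spaces is an invariant of algebras. Intersection theory is a rich source of these invariants. For spaces of diagonal matrices it produces the coefficients of reduced characteristic polynomials of matroids, as in the work of Huh \cite{Huh}. Conner and Micha{\l}ek \cite{CM} extended the construction to tensors, and Jagie{\l}{\l}a, Pielasa and Shatsila \cite{JPS} studied it for algebras. The purpose of this note is to give an elementary proof of the main theorem of \cite{JPS}.

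\subsection{Characteristic numbers}

Let $A$ be a Gorenstein algebra of dimension $n+1$. Each $\lambda\in A^*$ gives a symmetric bilinear form $(u,v)\mapsto\lambda(uv)$. Recording the minors of all sizes $k=1,\dots,n$ of these forms and taking the closure, one obtains an $n$-dimensional subvariety $X_A$ of the variety of complete quadrics. The minors of size $k$ define a divisor class $L_k$. The \emph{characteristic numbers} of $A$ are the intersection numbers
\[
c^A_{b_1,\dots,b_n}=[X_A]\cdot L_1^{b_1}\cdots L_n^{b_n},\qquad b_1+\dots+b_n=n.
\]
For the smooth algebra $\CC^{n+1}$, the variety $X_A$ is the permutohedral variety, and these are Postnikov's mixed Eulerian numbers \cite{Pos}.

\subsection{The main theorem and the Hilbert scheme of the line}

We prove the following statement, which is \cite[Theorem 1.3]{JPS} when $f=x^d$.

\begin{theorem}[Theorem \ref{t:main}]
For every $f\in\CC[x]$ of degree $d\geq1$, the algebras $\CC[x]/(f)$ and $\CC^d$ have the same characteristic numbers.
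\end{theorem}

The points of $\Hilb_d(\AA^1)$ are exactly the quotients $\CC[x]/(f)$ with $f$ monic of degree $d$. So the next result needs no semicontinuity argument.

\begin{corollary}[{\cite[Corollary 1.4]{JPS}}]
All points of $\Hilb_d(\AA^1)$ have the same characteristic numbers.
\end{corollary}

The idea is as follows. The class $2L_k-L_{k-1}-L_{k+1}$ is supported where the $k$-th component of a complete quadric has rank one. On $X_A$, such a component is determined by an ideal of $A$. Since $\CC[x]/(f)$ has finitely many ideals, a general divisor of class $L_k$ misses this locus, and therefore
\begin{equation}\label{e:quadratic}
[X_A]\cdot(2L_k-L_{k-1}-L_{k+1})\cdot L_k=0.
\end{equation}
These relations determine the characteristic numbers up to a common factor, and the evident equality $c^A_{n,0,\dots,0}=1$ fixes the factor.

The plan of deriving a recursion from the classes $2L_k-L_{k-1}-L_{k+1}$ is taken from \cite{JPS}. There the recursion is started at $c_{1,\dots,1}=n!$. To reach this value, the authors describe the boundary of $X_A$ as products of smaller varieties, using a Chow quotient of the Lagrangian Grassmannian. They then find the multiplicities of these products from explicit computations with minors and induct on $n$. The observation on ideals and the change of starting point make all of these steps unnecessary.

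Two other approaches are available. Jelisiejew \cite{Jel} obtains the theorem from the geometry of his Iarrobino scheme, a self-dual analogue of the Hilbert scheme. His construction is based on complete quadrics compatible with a module structure, and Lemma \ref{l:ideal} below is an elementary instance of that point of view. Alternatively, $X_A$ can be seen as the closure of a regular centralizer in the wonderful compactification of $\mathrm{PGL}_{n+1}$. One can then pass to the flag variety by a theorem of B\u{a}libanu \cite{Bal} and use the equality of the classes of regular Hessenberg varieties \cite{AFZ}; see also \cite{Hor}. The proof below involves no moduli space or degeneration, and it never needs to know that a scheme is smooth or reduced.

Several ingredients have well-known antecedents. For the permutohedral variety, the relations \eqref{e:quadratic} are due to Klyachko \cite{Kly}. On the Peterson variety, the corresponding pairs of disjoint divisors appear in work of Abe, Horiguchi, Kuwata and Zeng \cite[Section 3]{AHKZ}. Lemma \ref{l:schubert} is a weak form of a classical relation of Schubert. Lemma \ref{l:unique} is the uniqueness statement of Nadeau and Tewari \cite[Lemma 4.1]{NT}, which goes back to Petrov \cite{Pet}. We include proofs of both lemmas.

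\tableofcontents

\section{Preliminaries}

\subsection{Algebras}

Throughout, $A$ is a commutative associative unital $\CC$-algebra of dimension $n+1$. We assume $n\geq1$, since $\CC$ is the only algebra of dimension one. For $a\in A$, let $m_a\colon A\to A$ be multiplication by $a$, and let $m_a^*\colon A^*\to A^*$ be its transpose. For $\lambda\in A^*$, define the symmetric map
\[
q_\lambda\colon A\to A^*,\qquad q_\lambda(u)(v)=\lambda(uv).
\]
Since $q_\lambda(1)=\lambda$, these maps form an $(n+1)$-dimensional subspace $L^A\subset S^2A^*$. The identity $\lambda((au)v)=\lambda(u(av))$ reads
\begin{equation}\label{e:commute}
q_\lambda\circ m_a=m_a^*\circ q_\lambda.
\end{equation}
The algebra $A$ is \emph{Gorenstein} if some $q_\lambda$ is invertible.

\begin{example}\label{ex:f}
Let $A=\CC[x]/(f)$ with $\deg f=n+1$. Use the basis $1,x,\dots,x^n$, and let $\lambda$ be the coefficient of $x^n$. The matrix of $q_\lambda$ has ones on the antidiagonal and zeros above it, so $A$ is Gorenstein. The ideals of $A$ correspond to the monic divisors of $f$, so there are finitely many of them. For $f=x^{n+1}-1$ we have $A\cong\CC^{n+1}$.
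\end{example}

\subsection{Characteristic numbers}

From now on $A$ is Gorenstein. We regard elements of $S^2(\ext{k}A^*)$ as symmetric maps $\ext{k}A\to\ext{k}A^*$.

\begin{definition}
The variety of complete quadrics $\CQ(A^*)$ is the closure of the set of points
\[
\big([q],[\ext{2}q],\dots,[\ext{n}q]\big)\in\prod_{k=1}^n\PP\big(S^2(\ext{k}A^*)\big),
\]
where $q\in S^2A^*$ is invertible. The subvariety $X_A$ is the closure of the set of such points with $q\in L^A$.
\end{definition}

Invertible maps are dense in $L^A$, so this is the variety $X_A$ of \cite{JPS}. Let $\pi_k$ be the projection to the $k$-th factor, let $L_k$ be the pullback of the hyperplane class under $\pi_k$, and put $L_0=L_{n+1}=0$. Let $\mathcal B$ be the set of tuples $b=(b_1,\dots,b_n)$ of non-negative integers with sum $n$.

\begin{definition}
The characteristic numbers of $A$ are the integers $c^A_b=[X_A]\cdot L_1^{b_1}\cdots L_n^{b_n}$ for $b\in\mathcal B$.
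\end{definition}

From intersection theory we use only that first Chern classes of line bundles act on cycle classes, commute with each other, and satisfy the projection formula \cite[Section 2.5]{Ful}. For example, $\pi_1$ maps $X_A$ birationally onto the linear space $\PP(L^A)\cong\PP^n$, so
\begin{equation}\label{e:one}
c^A_{n,0,\dots,0}=1.
\end{equation}

For $1\leq k\leq n$, let $S_k\subset\CQ(A^*)$ be the closed set of points $([Q_1],\dots,[Q_n])$ such that $Q_k$ has rank one. Schubert's relation says that $S_k$ is a divisor of class $2L_k-L_{k-1}-L_{k+1}$; see \cite[Theorem 3.13]{Mas}. We need only the following consequence, which we prove directly by the usual computation with elementary divisors.

\begin{lemma}\label{l:schubert}
For $1\leq k\leq n$, the class $[X_A]\cdot(2L_k-L_{k-1}-L_{k+1})$ is represented by a cycle supported on $X_A\cap S_k$.
\end{lemma}

\begin{proof}
Let $\nu\colon Y\to X_A$ be the normalization. Fix a basis of $A$ and write $\pi_1\circ\nu=[q]$, where $q$ is a matrix of rational functions on $Y$. Then $\det q\neq0$ and $\pi_j\circ\nu=[\ext{j}q]$. For a prime divisor $E\subset Y$, let $v_j(E)$ be the least order along $E$ of a $j\times j$ minor of $q$, with $v_0(E)=0$. We have linear equivalences
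\[
\nu^*L_j\sim-\sum_E v_j(E)\,E,\qquad 0\leq j\leq n+1.
\]
Indeed, for $1\leq j\leq n$, the hyperplane corresponding to a non-zero minor $\Delta$ pulls back to $\divi(\Delta)-\sum_Ev_j(E)E$. For $j=0$ and $j=n+1$ the sum is $0$ and $\divi(\det q)$, respectively.

Fix $E$, and let $t$ be a uniformizer of the discrete valuation ring $R=\mathcal O_{Y,E}$. The Smith normal form gives $q=gDh$, where $g,h\in\mathrm{GL}_{n+1}(R)$ and $D=\diag(t^{r_1},\dots,t^{r_{n+1}})$ for some integers $r_1\leq\dots\leq r_{n+1}$. Since $\ext{j}g$ and $\ext{j}h$ are invertible over $R$, we get $v_j(E)=r_1+\dots+r_j$. Thus the coefficient of $E$ in our representative of $\nu^*(2L_k-L_{k-1}-L_{k+1})$ is $r_{k+1}-r_k$.

If this coefficient is non-zero, then exactly one entry of the diagonal matrix $\ext{k}D$ has order $v_k(E)$. Hence $t^{-v_k(E)}\ext{k}q$ has rank one modulo $t$. This reduction is the value of $\pi_k\circ\nu$ at the generic point of $E$, so $\nu(E)\subset S_k$. Pushing forward along $\nu$ proves the lemma.
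\end{proof}

\section{Calculation of characteristic numbers}

\subsection{Quadrics of rank one and ideals}

The algebra structure enters the proof through the next lemma.

\begin{lemma}\label{l:ideal}
Let $([Q_1],\dots,[Q_n])\in X_A\cap S_k$. Then the image of $Q_k$ is the line $\ext{k}(I^\perp)$ for some ideal $I\subset A$ of codimension $k$. In particular, if $A$ has finitely many ideals, then $\pi_k(X_A\cap S_k)$ is finite.
\end{lemma}

\begin{proof}
Every map $Q=\ext{k}q_\lambda$ has the following two properties, the second by \eqref{e:commute}:
\begin{enumerate}
\item $Q$ sends decomposable vectors to decomposable vectors (zero counts as decomposable);
\item $Q\circ\ext{k}m_a=\ext{k}m_a^*\circ Q$ for all $a\in A$.
\end{enumerate}
Both are closed conditions on $[Q]$, so $Q_k$ satisfies them too.

Decomposable vectors span $\ext{k}A$, so by the first property the one-dimensional image of $Q_k$ is $\ext{k}W$ for some $k$-dimensional subspace $W\subset A^*$. By the second property, this line is preserved by every $\ext{k}m_a^*$. When $a$ is a unit, this means that $m_a^*W=W$. The units are dense in $A$, so they span it. Hence $I=W^\perp$ is preserved by every $m_a$, that is, $I$ is an ideal.

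The last claim follows because a symmetric map of rank one is determined up to a scalar by its image.
\end{proof}

\subsection{Recursive formula for characteristic numbers}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$. Consider the following linear equations on a function $c\colon\mathcal B\to\mathbb R$:
\begin{equation}\label{e:rec}
2c_b=c_{b-\varepsilon_k+\varepsilon_{k-1}}+c_{b-\varepsilon_k+\varepsilon_{k+1}}\qquad\text{whenever }b_k\geq2.
\end{equation}
The first term on the right is omitted for $k=1$, and the second for $k=n$.

\begin{proposition}\label{p:rec}
If $A$ has finitely many ideals, then $c^A$ satisfies \eqref{e:rec}.
\end{proposition}

\begin{proof}
By Lemma \ref{l:ideal}, some hyperplane avoids $\pi_k(X_A\cap S_k)$. Its preimage is a divisor of class $L_k$ disjoint from the cycle of Lemma \ref{l:schubert}. This proves \eqref{e:quadratic}. Multiplying \eqref{e:quadratic} by the monomial in $L_1,\dots,L_n$ with exponent $b-2\varepsilon_k$ gives \eqref{e:rec}.
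\end{proof}

\begin{lemma}\label{l:unique}
The space of solutions of \eqref{e:rec} has dimension at most one.
\end{lemma}

\begin{proof}
It suffices to show that a solution with $c_{1,\dots,1}=0$ vanishes. Suppose instead that $M=\max_b|c_b|>0$. Among the tuples with $|c_b|=M$, choose one that minimizes $\sum_i ib_i$. Since $b\neq(1,\dots,1)$, we have $b_k\geq2$ for some $k$. On the right side of \eqref{e:rec}, the first term is absent or has absolute value less than $M$, by the choice of $b$. The second is absent or has absolute value at most $M$. Thus $2M<2M$, a contradiction.
\end{proof}

\subsection{The smooth algebra and $\CC[x]/(f)$}

\begin{theorem}\label{t:main}
For every $f\in\CC[x]$ of degree $n+1$ and every $b\in\mathcal B$,
\[
c_b^{\CC[x]/(f)}=c_b^{\CC^{n+1}}.
\]
In particular, $\CC[x]/(x^{n+1})$ and $\CC^{n+1}$ have the same characteristic numbers.
\end{theorem}

\begin{proof}
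Both algebras are Gorenstein and have finitely many ideals, by Example \ref{ex:f}. By Proposition \ref{p:rec}, both sides solve \eqref{e:rec}, so they are proportional as functions of $b$ by Lemma \ref{l:unique}. By \eqref{e:one}, both equal $1$ at $b=(n,0,\dots,0)$. Hence they are equal.
\end{proof}

\end{document}
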